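\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Inverse scattering on graphene for short-range potentials]{Inverse scattering on graphene for all short-range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Schr\"odinger operators on the hexagonal lattice whose potential is only assumed to be $O(|v|^{-\rho})$ with $\rho>1$. We prove that the S-matrix on the interval between the van Hove energy and the band edge determines the potential. The same holds on the triangular and square lattices, and for $\delta$-couplings on the quantum graph for graphene.
\end{abstract}

\section{Introduction}
Let $\mathcal V\subset{\bf R}^2$ be the vertex set of the hexagonal, the triangular or the square lattice. The subject of this paper is the operator
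$$
H=H_0+V,\qquad (H_0f)(v)=\sum_{v'\sim v}f(v'),
$$
on $\ell^2(\mathcal V)$. On the hexagonal lattice it is the tight-binding Hamiltonian of graphene. We require two things of the potential.

\medskip
\noindent
{\bf (V-1)} \ \ {\it $V(v)$ is real.}

\medskip
\noindent
{\bf (V-2)} \ \ {\it $|V(v)|\le C(1+|v|)^{-\rho}$ for some $\rho>1$.}

\medskip
\noindent
Let $I_0$ be the interval between the highest van Hove energy and the top of the spectrum of $H_0$:
$$
I_0=(1,3)\ \ \text{(hexagonal)},\qquad I_0=(-2,6)\ \ \text{(triangular)},\qquad I_0=(0,4)\ \ \text{(square)}.
$$
The S-matrix $S(\lambda)$ is defined for almost every $\lambda\in I_0$. We write $S'(\lambda)$ for the S-matrix of a second potential $V'$. Our main result is the following.

\begin{theorem}\label{Main1}
Let $V$ and $V'$ satisfy (V-1) and (V-2). If $S(\lambda)=S'(\lambda)$ for almost every $\lambda\in I_0$, then $V=V'$.
\end{theorem}

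Condition (V-2) is the usual short-range condition. For $\rho\le1$ the scattering operator itself has to be redefined by means of modifiers \cite{Na14}, \cite{Ta19}. The potentials need not be small, nothing is assumed about eigenvalues or resonances, and no bound state data are used.

The proof is local in energy: the S-matrix near $\lambda$ determines Fourier transforms of the potential at twice the Fermi momenta of energy $\lambda$ (Theorem \ref{Local}). This has the following consequence, in which only the difference of the potentials is required to decay fast.

\begin{theorem}\label{Main2}
Let $V$ and $V'$ satisfy (V-1) and (V-2), and suppose that $V-V'$ decays exponentially. If $S(\lambda)=S'(\lambda)$ almost everywhere on some nonempty open interval $I\subset I_0$, then $V=V'$.
\end{theorem}

The method also applies to the quantum graph for graphene, that is, to $-d^2/dz^2$ on the unit edges of the hexagonal lattice. We impose continuity and the $\delta$-coupling $\sum_{{\bf e}\ni v}f_{\bf e}'(v)=C_vf(v)$ at the vertices.

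\begin{theorem}\label{Main3}
Suppose that $v\mapsto C_v$ satisfies (V-1) and (V-2). Then the S-matrix of the quantum graph at almost all energies $0<\mu<(\arccos\frac13)^2$ determines all the $C_v$.
\end{theorem}

Inverse scattering for partial difference operators goes back to Eskina \cite{Es66}. The potential was recovered from the S-matrix at all energies by Isozaki and Korotyaev \cite{IK12} on ${\bf Z}^d$ and by Ando \cite{An13} on the hexagonal lattice, and from one energy in \cite{IM15}, \cite{AIM18}. Ando, Isozaki, Korotyaev and Morioka \cite{AIKM21}, whose paper is our starting point, treated symmetric edge potentials on the quantum graph for graphene. See \cite{WYB24}, \cite{BEILL24}, \cite{ABE24} for the square lattice, the graph structure and $\delta$-couplings. From \cite{IK12} onwards, these uniqueness theorems assume that the perturbation has finite support. Their proofs either continue the S-matrix analytically or pass to the Dirichlet-to-Neumann map of a finite region, and neither is possible under (V-2). On ${\bf R}^d$, short-range potentials are recovered from the high energy limit \cite{Fa56}, \cite{Sa84}, but $H$ is bounded and has no such limit. For the forward problem on lattices see \cite{AIM16}, \cite{PR18}.

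We use Faddeev's Green function and his integral equation for the generalized amplitude \cite{Fa76}, \cite{HN87}. On ${\bf R}^d$ this Green function is holomorphic along complex lines. The closest continuous analogue of Theorem \ref{Local} is due to Novikov \cite{No01}, for potentials that are $O(|x|^{-d-\epsilon})$. Two new steps are needed here. First, in \S\ref{SecMomenta} we replace Faddeev's lines by complex curves which join backscattering to infinite energy. Along them the symbol has just two real zeros, and these do not move. This gives a holomorphic Green operator in \S\ref{SecResolvent}. The two-zero property is suggested by the theory of Harnack curves \cite{Mi00}, \cite{KOS06}. We need it inside the spectrum as well, and prove it directly. Second, for $\rho$ near $1$ the series defining the amplitude need not converge at individual momenta. In \S\ref{SecAmplitude} we therefore truncate the potential and average over the momentum transfer. That section borrows an orthogonality idea from the theory of the $\overline\partial$ scattering map \cite{Br01}, and the logarithmic bound for triangular truncation \cite{KP70}. The theorems are proved in \S\ref{SecInverse}. Our argument is two-dimensional, and it does not recover potentials on the edges of the quantum graph.

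We put $\langle n\rangle=(1+|n|^2)^{1/2}$, and $\ell^{2,\sigma}$ is the space of $f$ with $\langle n\rangle^\sigma f\in\ell^2({\bf Z}^2)$. The pairing $\langle f,f'\rangle=\sum_nf(n)\cdot f'(n)$ is bilinear, and $A^{\top}$ is the transpose with respect to it. We write ${\bf B}(X;Y)$ for the bounded operators from $X$ to $Y$ and $\|\cdot\|_{\mathfrak S_q}$ for the Schatten norm.

\section{Lattice Hamiltonian}\label{SecLattice}

\subsection{Vertex Laplacian}
Let $\nu$ be the number of vertices in a cell, so that $\nu=2$ for the hexagonal lattice and $\nu=1$ otherwise. We identify $\mathcal V$ with ${\bf Z}^2\times\{1,\dots,\nu\}$. Functions on $\mathcal V$ become ${\bf C}^\nu$-valued functions on ${\bf Z}^2$, and $V$ becomes a diagonal matrix $V(n)$. Put $\widehat f(x)=\sum_ne^{-in\cdot x}f(n)$ for $x\in{\bf T}^2={\bf R}^2/(2\pi{\bf Z})^2$. The operator with symbol $m(x)$ is the one that multiplies $\widehat f$ by $m$. Let
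$$
h(k)=2\cos k_1+2\cos k_2+2c\cos(k_1+k_2),
$$
where $c=0$ for the square lattice and $c=1$ otherwise. If $\nu=1$, the symbol of $H_0$ is $h$, and we put $\lambda_0(k)=h(k)$ and ${\bf u}(k)=1$. If $\nu=2$, the symbol is
$$
H_0(k)=\begin{pmatrix}0&\alpha(k)\\ \alpha(-k)&0\end{pmatrix},\qquad \alpha(k)=1+e^{ik_1}+e^{-ik_2}.
$$
Here $\alpha(k)\alpha(-k)=3+h(k)$. The upper eigenvalue and a corresponding eigenvector are
$$
\lambda_0(k)=\sqrt{3+h(k)},\qquad {\bf u}(k)=\big(1,\ \alpha(-k)/\lambda_0(k)\big).
$$
In all cases $\lambda_0\in I_0$ means $-2c<h<4+2c$.

With $k_\pm=(k_1\pm k_2)/2$ we have
\begin{equation}\label{Factor}
h(k)+2c=4\cos k_+\,(\cos k_-+c\cos k_+),
\end{equation}
and for $c=1$ the last factor equals $2\cos(k_1/2)\cos(k_2/2)$. Hence the set $\{h>-2c\}\subset{\bf T}^2$ is an open convex polygon: $|x_\pm|<\pi/2$ if $c=0$, and $|x_1|,|x_2|,|x_1+x_2|<\pi$ if $c=1$. On it, $\log(h+2c)$ has negative definite Hessian. Therefore, for $\lambda\in I_0$, the Fermi curve
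$$
M_\lambda=\{x\in{\bf T}^2\,;\,\lambda_0(x)=\lambda\}
$$
is a smooth closed convex curve with nonvanishing curvature, symmetric about the origin.

\subsection{S-matrix}
Put $\|V\|_\rho=\sup_n\langle n\rangle^\rho|V(n)|$. Let $V_N$ be equal to $V$ for $|n|\le N$ and to $0$ elsewhere. After decreasing $\rho$ we may assume that $1<\rho<2$ and that, for some $0<\delta<1$,
\begin{equation}\label{Trunc}
\|V-V_N\|_\rho\le CN^{-\delta},
\end{equation}
and likewise for $V'$. We fix $\sigma$, $a$ and an integer $J$ such that
\begin{equation}\label{Constants}
\tfrac12<\sigma<\tfrac\rho2,\qquad \max(\tfrac12,2-\rho)<a<1,\qquad J(\rho-1)\ge a,\qquad J(2\sigma-1)>1 .
\end{equation}
Then $V:\ell^{2,-\sigma}\to\ell^{2,\sigma}$ is compact, with norm at most $\|V\|_\rho$.

Give $M_\lambda$ the measure $dM_\lambda/((2\pi)^2\nu|\nabla\lambda_0|)$, where $dM_\lambda$ is arc length, and put
$$
(F(\lambda)f)(x)={\bf u}(-x)\cdot\widehat f(x),\qquad x\in M_\lambda .
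$$
By the trace theorem, $F(\lambda)$ maps $\ell^{2,\sigma}$ into $H^{\sigma-1/2}(M_\lambda)$. The embedding of this space in $L^2(M_\lambda)$ has singular values $O(j^{1/2-\sigma})$. So, as an operator from $\ell^{2,\sigma}$ to $L^2(M_\lambda)$,
\begin{equation}\label{Schatten}
\|F(\lambda)\|_{\mathfrak S_{2J}}\le C,
\end{equation}
locally uniformly on $I_0$. By the limiting absorption principle (see \cite{IK12}, \cite{AIM16}), $R_0(z)=(H_0-z)^{-1}$ extends from ${\rm Im}\,z>0$ to $I_0$ as a norm continuous function with values in ${\bf B}(\ell^{2,\sigma};\ell^{2,-\sigma})$. The same holds from below, and $R_0(\lambda+i0)-R_0(\lambda-i0)=2\pi iF(\lambda)^*F(\lambda)$.

To prove the three theorems together, we consider the equation
\begin{equation}\label{Eq}
(H_0+g(\lambda)V-\lambda)f=0
\end{equation}
with a given coupling function $g$. For Theorems \ref{Main1} and \ref{Main2}, $g=1$. In general we assume the following.

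\medskip
\noindent
{\bf (G)} \ {\it $g$ is real analytic and nonzero on $(\inf I_0,\infty)$, and $(\lambda\partial_\lambda)^j(g(\lambda)/\lambda)\to0$ as $\lambda\to\infty$ for $0\le j\le3$.}

\medskip
We use the analytic Fredholm theorem in the following form (see \cite[\S1.8]{Ya92}).

\begin{lemma}\label{Fredholm}
Let $\mathcal O_+$ be a domain in the upper half-plane which contains a half-disc around each point of an open real interval $L$. Let $Z(s)$ be compact, holomorphic on $\mathcal O_+$ and norm continuous on $\mathcal O_+\cup L$. If $1+Z(s)$ is invertible for one $s\in\mathcal O_+$, then the set where it is not invertible is discrete in $\mathcal O_+$ and meets $L$ in a closed null set.
\end{lemma}

Since $g(\lambda)R_0(\lambda)\to0$ as $\lambda\to\infty$, the operator $1+g(\lambda)VR_0(\lambda+i0)$ is invertible on $\ell^{2,\sigma}$ for $\lambda\in I_0$ outside a closed null set $\mathcal T$.

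\begin{definition}
For $\lambda\in I_0\setminus\mathcal T$ we put
\begin{equation}\label{Smatrix}
\begin{split}
A[V](\lambda)&=F(\lambda)\big(1+g(\lambda)VR_0(\lambda+i0)\big)^{-1}VF(\lambda)^*,\\
S(\lambda)&=1-2\pi i\,g(\lambda)A[V](\lambda).
\end{split}
\end{equation}
\end{definition}

For $g=1$ this is the standard stationary representation of the fibre of the scattering operator (\cite[Chapter 5]{Ya92}, \cite{IK12}). As $F$ has dense range, $S(\lambda)$ carries the same information as $F^*A[V]F$. The latter is built from $V$ and $R_0(\lambda\pm i0)$ only. Hence the equality $S(\lambda)=S'(\lambda)$ is preserved when both potentials are transformed by an automorphism of the lattice.

\subsection{Quantum graph}\label{SecQG}
Let $\mu<\pi^2$. A solution of $-f''=\mu f$ on the edges is determined by its values at the vertices. On the edge from $v$ to $v'$,
$$
f_{\bf e}'(v)=\frac{\sqrt\mu}{\sin\sqrt\mu}\big(f(v')-f(v)\cos\sqrt\mu\big).
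$$
So the $\delta$-coupling condition is equation \eqref{Eq} with
$$
V(v)=C_v,\qquad \lambda=3\cos\sqrt\mu,\qquad g(\lambda)=-\frac{\sin\sqrt\mu}{\sqrt\mu}.
$$
The map $\mu\mapsto\lambda$ is an analytic diffeomorphism of $(-\infty,\pi^2)$ onto $(-3,\infty)$. It takes the interval of Theorem \ref{Main3} onto $I_0$. For $\mu=-\tau^2$ we have $g/\lambda=-\tanh\tau/(3\tau)$ and $\lambda\partial_\lambda=\coth\tau\,\partial_\tau$, so (G) holds. As in \cite[\S4.3]{AIKM21}, we identify the S-matrix of the quantum graph with that of the vertex equation, that is, with \eqref{Smatrix}. Exchanging incoming and outgoing waves only replaces it by its inverse.

\section{Complex momenta}\label{SecMomenta}

\subsection{A path from backscattering to infinity}
Let
$$
\Delta=\{p\in{\bf R}^2\,;\,p_1>0,\ p_2>0,\ p_1+p_2<\pi,\ p_1\ne p_2\}.
$$
For $p\in\Delta$ we have $\lambda_0(p)\in I_0$. The numbers $a_1=\sin p_1$, $a_2=\sin p_2$, $a_3=\sin(p_1+p_2)$ are positive, and $a_1\neq a_2$. We look for complex momenta of the same energy whose difference is $2p$:
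$$
k=\zeta+p,\qquad l=\zeta-p,\qquad E=h(k)=h(l).
$$
The last equality is equivalent to
\begin{equation}\label{Curve}
a_1\sin\zeta_1+a_2\sin\zeta_2+c\,a_3\sin(\zeta_1+\zeta_2)=0 .
\end{equation}
By monotonicity, for each $t\ge0$ there is exactly one solution $\zeta=i\eta$ with $\eta=(t,\eta_2)$ real. At $t=0$ it gives the backscattering pair $(k,l)=(p,-p)$. Along this path $l=-\overline k$, so $E$ is real. No factor in \eqref{Factor} vanishes when ${\rm Re}\,k=p$, so $E+2c>0$ by continuity. Finally $\eta_+\neq0$ for $t>0$, because $a_1\ne a_2$.

We call a zero of a map ${\bf T}^2\to{\bf C}={\bf R}^2$ {\it simple} if the real differential is invertible there.

\begin{lemma}\label{TwoZeros}
For $t>0$, the only zeros of $x\mapsto h(x+i\eta)-E$ on ${\bf T}^2$ are $x=\pm p$, and they are simple.
\end{lemma}

\begin{proof}
Points of ${\bf T}^2$ are represented uniquely by $x_+\in(-\pi/2,\pi/2]$ and $x_-\in{\bf R}/2\pi{\bf Z}$. Put $\xi=x_++i\eta_+$, $\omega=x_-+i\eta_-$ and $\beta=(E+2c)/4>0$. Since $\eta_+\ne0$, we have $\cos\xi\neq0$. By \eqref{Factor} the equation reads
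\begin{equation}\label{cos}
\cos\omega=\frac{\beta}{\cos\xi}-c\cos\xi .
\end{equation}
For the moment keep $\eta_+$ fixed and let $\omega\in{\bf C}$ be free. Let $Y(x_+)$ be the common value of $|{\rm Im}\,\omega|$ for the solutions of \eqref{cos}. The function $Y$ is continuous and even. For $0<x_+<\pi/2$ the number $\cos\xi$ is not real, and hence neither is the right-hand side of \eqref{cos}. There $Y>0$, the solution $\omega(\xi)$ is locally holomorphic, and $Y'=\pm{\rm Im}\,\omega'(\xi)$. With $Z=\cos^2\xi$, differentiation of \eqref{cos} gives
$$
\omega'(\xi)^2=\frac{(1-Z)(\beta+cZ)^2}{Z\,[Z-(\beta-cZ)^2]} .
$$
Suppose that $\omega'(\xi)$ is real, and put $r=\omega'(\xi)^2\ge0$. Then $Z$ is a root of
$$
q(Z)=(1-Z)(\beta+cZ)^2-rZ\,[Z-(\beta-cZ)^2],
$$
a real polynomial of degree at most $3$ with $q(0)=\beta^2>0$.

We claim that all roots of $q$ are real. This is clear if $r=0$. If $r>0$, it suffices to show that $q$ takes negative values on both sides of $0$. For $c=0$, $q\to-\infty$ at $\pm\infty$. For $c=1$, we have $q(-\beta)=-r\beta^2(1+4\beta)<0$, and $q<0$ at the number $(2\beta+1+\sqrt{4\beta+1})/2>1$, where the square bracket vanishes. This proves the claim.

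However, ${\rm Im}\,Z=-\frac12\sin2x_+\sinh2\eta_+\ne0$. This contradiction shows that $\omega'(\xi)$ is not real for $0<x_+<\pi/2$. Thus $Y$ is strictly monotone on $[0,\pi/2]$.

A zero must satisfy $Y(x_+)=|\eta_-|$. The points $\pm p$ are zeros, and $0<p_+<\pi/2$. So $|\eta_-|=Y(p_+)>0$, and every zero has $x_+=\pm p_+$. Given $x_+$, equation \eqref{cos} and the condition ${\rm Im}\,\omega=\eta_-\neq0$ determine $\omega$ modulo $2\pi$. Hence there is no other zero. At $\pm p$ we have $\partial_\omega h=-4\cos\xi\sin\omega\ne0$ and $\partial_\xi h/\partial_\omega h=-\omega'(\xi)\notin{\bf R}$, so these zeros are simple.
\end{proof}

\subsection{Zeros of the symbol}
Fix a closed disc $K\subset\Delta$. At $\zeta=i\eta$ the $\zeta_2$-derivative of the left-hand side of \eqref{Curve} is positive. By the implicit function theorem, the path extends to a solution $\zeta=(s,\zeta_2(s,p))$ which is smooth on $\mathcal O\times K$ and holomorphic in $s$. Here $\mathcal O$ is a union of small discs centred at the points of $i[0,\infty)$, of which only the disc $\mathcal O_0$ centred at $0$ meets the real axis. For real $s$, $\zeta$ is real. We put $\mathcal O_+=\mathcal O\cap\{{\rm Im}\,s>0\}$, which is connected.

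From now on $k$, $l$, $E$ and $\lambda=\lambda_0(k)$ are functions of $(s,p)$. The discs are taken so small that $\lambda$ and $g(\lambda)$ are holomorphic in $s$. Put
$$
P(x)=P(x;s,p)=h(x+k)-E .
$$
It vanishes at $x=0$ and at $x=-2p$, whatever the value of $s$.

\begin{lemma}\label{Symbol}
If the discs are small enough, the following hold for $p\in K$.

\noindent
(1) For $s\in\mathcal O_+$, the only zeros of $P$ on ${\bf T}^2$ are $0$ and $-2p$, and they are simple.

\noindent
(2) For $s\in\mathcal O_0$, $P=P_1+i({\rm Im}\,s)P_2$ with $P_1,P_2$ real and smooth in $(x,s,p)$. The set $\{P_1=0\}$ is a closed curve on which $\nabla_xP_1\ne0$. The only zeros of $(P_1,P_2)$ are $0$ and $-2p$, and they are simple.

\noindent
(3) Let $s=it$ and $\epsilon=e^{-t}$. The functions $\epsilon P$, $\epsilon E$, $\epsilon\alpha(-x-k)$, $\alpha(x+k)$ and $\alpha(l)$ are smooth in $(x,\epsilon,p)$ up to $\epsilon=0$. At $\epsilon=0$ we have $\epsilon E>0$ and $\alpha(k)=\alpha(l)=1$, and $\epsilon P$ has only the simple zeros $0$ and $-2p$.
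\end{lemma}

\begin{proof}
(2) Since $P$ is real for real $s$, the function $P_2={\rm Im}\,P/{\rm Im}\,s$ is smooth. Let $\gamma=\partial_s\zeta|_{s=0}$, a nonzero real vector. Differentiating $h(k)=h(l)$ gives $\gamma\cdot\nabla h(p)=0$. So at $s=0$,
$$
P_1=h(x+p)-h(p),\qquad P_2=\gamma\cdot\nabla h(x+p).
$$
The common zeros correspond to the points $x+p$ of the Fermi curve at which the tangent is parallel to $\gamma$. These are $\pm p$, and the zeros are simple because the curvature does not vanish. For small $s$ there are therefore exactly two zeros, both simple. They are $0$ and $-2p$ when ${\rm Im}\,s\neq0$, and by continuity also for real $s$.

(1) In $\mathcal O_0$ this follows from (2). Near $it$ with $t>0$ it follows from Lemma \ref{TwoZeros}, since having exactly two zeros, both simple, is an open condition.

(3) In terms of $r=\eta_1+\eta_2$, equation \eqref{Curve} is
$$
a_1(1-\epsilon^2)+a_2(\epsilon^2e^r-e^{-r})+2ca_3\epsilon\sinh r=0 .
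$$
The $r$-derivative of the left-hand side is positive. So $r$ is smooth in $(\epsilon,p)$ up to $\epsilon=0$, where $e^{-r}=a_1/a_2$. Now $e^{ik_1}=\epsilon e^{ip_1}$ and $e^{-ik_2}=\epsilon e^{r-ip_2}$, and the same holds for $l$ with $p$ replaced by $-p$ in the exponents. This gives the smoothness and the values of $\alpha$. At $\epsilon=0$ we find $\epsilon E=a_3/a_2$ and
$$
a_2\,\epsilon P=a_2e^{-i(x_1+p_1)}+a_1e^{i(x_2+p_2)}-a_3 .
$$
Two distinct circles meet in at most two points, so $0$ and $-2p$ are the only zeros. They are simple because $\sin(p_1+p_2)\ne0$.
\end{proof}

\section{Resolvent estimates}\label{SecResolvent}

\subsection{Green operator}
If $\nu=1$, put $D=Q=1$. If $\nu=2$, put $D={\rm diag}(1,\lambda)$ and
$$
Q(x)=D^{-1}\big(H_0(x+k)+\lambda\big)D=\begin{pmatrix}\lambda&\lambda\,\alpha(x+k)\\ \alpha(-x-k)/\lambda&\lambda\end{pmatrix}.
$$
In both cases $Q/P=D^{-1}(H_0(x+k)-\lambda)^{-1}D$. The matrix $D$ commutes with $V$, and serves to balance the two sublattices as $\lambda\to\infty$.

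\begin{definition}
For $(s,p)\in\mathcal O_+\times K$, $G=G(s,p)$ is the operator with symbol $g(\lambda)Q(x)/P(x)$.
\end{definition}

We shall twice use an elementary remark. Suppose that a family of operators is bounded in ${\bf B}(\ell^{2,\sigma'};\ell^{2,-\sigma'})$ for some $\sigma'<\sigma$, and that its matrix elements converge. Then it converges in the norm of ${\bf B}(\ell^{2,\sigma};\ell^{2,-\sigma})$.

\begin{lemma}\label{Green}
There is a locally bounded function $\kappa(s)$ on $\mathcal O_+$, with $\kappa(it)\to0$ as $t\to\infty$, for which the following hold.

\noindent
(1) $G=G_0+G_1$, where $G_0$ and $G_1$ are the convolutions with kernels $\Gamma_0(n)$ and $e^{-2ip\cdot n}\Gamma_1(n)$, and
$$
\|\Gamma_j(n)\|_{C^3(K)}\le\kappa(s)\langle n\rangle^{-1},\qquad j=0,1 .
$$

\noindent
(2) As an element of ${\bf B}(\ell^{2,\sigma};\ell^{2,-\sigma})$, $G$ is continuous in $(s,p)$, holomorphic in $s$, and of norm at most $C\kappa(s)$.
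\end{lemma}

\begin{proof}
Take $\chi\in C^\infty({\bf T}^2)$ equal to $1$ near $0$ and to $0$ near $-2K$. Let $\Gamma_0$ and $\Gamma_1$ be the kernels of the symbols
$$
m_0(x)=(\chi gQ/P)(x),\qquad m_1(x)=((1-\chi)gQ/P)(x-2p).
$$
Each is singular only at $x=0$, where its denominator has a simple zero for every $p$. The $p$-derivatives of the denominator are therefore $O(|x|)$, and
$$
|\partial_x^{\gamma}\partial_p^{\gamma'}m_j|\le\kappa(s)|x|^{-1-|\gamma|},\qquad|\gamma|\le2,\quad|\gamma'|\le3,
$$
with $\kappa$ locally bounded. For $s=it$ write
$$
\frac{gQ}{P}=\frac{g(\lambda)}{\lambda}\cdot\frac{\lambda^{1-\nu}Q\cdot\epsilon\lambda^\nu}{\epsilon P}.
$$
By Lemma \ref{Symbol}\,(3), the functions $\lambda^{1-\nu}Q$, $\epsilon\lambda^\nu$ and $\epsilon P$ are smooth up to $\epsilon=0$, the zeros of $\epsilon P$ remain simple, and the $p$-derivatives of $\log\lambda$ are bounded. So (G) allows us to take $\kappa(it)\to0$. To estimate $\Gamma_j(n)$, cut the Fourier integral smoothly at $|x|\sim\langle n\rangle^{-1}$ and integrate by parts twice in the outer region. This gives (1), after multiplying $\kappa$ by a constant.

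Next, $\langle n\rangle^{-1}\in\ell^q$ for every $q>2$, and $\ell^{2,\sigma'}\subset\ell^r$ for some $r<4/3$ whenever $\sigma'>1/2$. Young's inequality thus gives the norm bound, for every $\sigma'>1/2$ in place of $\sigma$. The singular points of $gQ/P$ do not depend on $s$. So, by dominated convergence and Morera's theorem, the matrix elements of $G$ are holomorphic in $s$. They are jointly continuous in $(s,p)$ by (1). This proves (2).
\end{proof}

\subsection{Limit to real momenta}
For real $s\in\mathcal O_0$, the momenta $k$ and $l$ are distinct points of $M_\lambda$. By Lemma \ref{Symbol}\,(2), the set
$$
\Omega=\{x\in M_\lambda\,;\,P_2(x-k)>0\}
$$
is one of the two arcs with end points $k$ and $l$. We write $1_\Omega$ for its characteristic function.

\begin{lemma}\label{Boundary}
$G(s,p)$ extends continuously, in the norm of ${\bf B}(\ell^{2,\sigma};\ell^{2,-\sigma})$, to real $s\in\mathcal O_0$. For such $s$,
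\begin{equation}\label{GOmega}
e^{ik\cdot n}DGD^{-1}e^{-ik\cdot n}=g(\lambda)\big(R_0(\lambda+i0)-2\pi i\,F(\lambda)^*1_\Omega F(\lambda)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau={\rm Im}\,s>0$. Away from the curve $\{P_1=0\}$ the symbol is smooth up to $\tau=0$. Near the curve use coordinates $(y,\theta)$ with $y=P_1$, depending smoothly on $(s,p)$. Write $P_2=b_0(\theta)+yb_1(\theta)+O(y^2)$ and put
$$
\widetilde P=y(1+i\tau b_1)+i\tau b_0=(1+i\tau b_1)(y-z),\qquad z=z(\theta)=\frac{-i\tau b_0}{1+i\tau b_1}.
$$
Both $P$ and $\widetilde P$ have real part $y$, and $|P-\widetilde P|\le C\tau y^2$. Hence $|1/P-1/\widetilde P|\le C\tau$. Up to an error $O(\tau)\|f\|_{\ell^2}\|f'\|_{\ell^2}$, the contribution of a neighbourhood of the curve to $\langle f',Gf\rangle$ is thus
$$
\int\frac{d\theta}{1+i\tau b_1}\int\frac{\varphi(y,\theta)}{y-z}\,dy .
$$
Here $\varphi$ is bilinear in $\widehat f(x)$ and $\widehat{f'}(-x)$, with smooth compactly supported coefficients.

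For $1/2<\sigma'<1$ we have $H^{\sigma'}\subset L^2_\theta(H_y^{\sigma'})\subset L^2_\theta(C_y^{\sigma'-1/2})$. Therefore
$$
\int\|\varphi(\cdot,\theta)\|_{C^{\sigma'-1/2}}\,d\theta\le C\|f\|_{\ell^{2,\sigma'}}\|f'\|_{\ell^{2,\sigma'}} .
$$
The Cauchy integral of a compactly supported H\"older function is bounded by a constant times its H\"older norm. So $G$ is bounded in ${\bf B}(\ell^{2,\sigma'};\ell^{2,-\sigma'})$ uniformly as $\tau\to0$.

Now let $f,f'$ have finite support, and let $(s,p)$ tend to a point with real $s$. Then $z\to0$, and ${\rm Im}\,z$ has the sign of $-b_0$. The limit of $b_0$ vanishes at only two values of $\theta$. By Plemelj's formula and dominated convergence, $1/P$ tends to
$$
{\rm p.v.}\frac1{P_1}-i\pi\,{\rm sgn}(P_2)\,\delta(P_1)=\frac1{P_1-i0}-2\pi i\,1_{\{P_2>0\}}\delta(P_1).
$$
The remark preceding Lemma \ref{Green} gives norm convergence. For real $s$ we have $P_1=h(x+k)-E$. After multiplication by $Q$ and conjugation as in \eqref{GOmega}, the distributions $(P_1-i0)^{-1}$ and $\delta(P_1)$ become the symbols of $R_0(\lambda+i0)$ and $F^*F$. For $\nu=2$ this uses $R_0(z)=(H_0+z)(H_0^2-z^2)^{-1}$ and $\lambda>0$. This proves \eqref{GOmega}.
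\end{proof}

\section{From S-matrix to complex amplitude}\label{SecAmplitude}

\subsection{Complex amplitude}
Let $s\in\mathcal O$ with ${\rm Im}\,s\ge0$. We call $(s,p)$ {\it regular} for $V$ if $1+VG(s,p)$ is invertible on $\ell^{2,\sigma}$. This is an open condition. By Lemma \ref{Green} there is $t_0$ such that $\|VG(it,p)\|\le1/2$ for $t\geq t_0$ and $p\in K$, so all these points are regular. At a regular point put
$$
T[V]=(1+VG)^{-1}V=V(1+GV)^{-1}\in{\bf B}(\ell^{2,-\sigma};\ell^{2,\sigma}).
$$
Let $e_p(n)=e^{2ip\cdot n}$, ${\bf w}=D^{-1}{\bf u}(k)$ and $\widetilde{\bf w}=D{\bf u}(-l)$. Thus ${\bf w}=\widetilde{\bf w}=1$ if $\nu=1$, while
$$
{\bf w}=(1,\,1/\alpha(k)),\qquad\widetilde{\bf w}=(1,\,\alpha(l))\qquad\text{if }\nu=2 .
$$
We regard these vectors as constant functions of $n$. If $V$ has finite support, so has the matrix of $T[V]$, and we define
$$
B[V](s,p)=\langle e_p\widetilde{\bf w},\,T[V]{\bf w}\rangle .
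$$
By \eqref{Trunc}, a compact set of regular points for $V$ is regular for $V_N$ when $N$ is large. On such a set,
\begin{equation}\label{Crude}
\|T[V_N]-T[V]\|\le CN^{-\delta},\qquad|B[V_N]|\le CN^2 .
\end{equation}
Although $B[V_N]$ need not converge pointwise, its averages over $p$ do. We put $V^\sharp(n)={\rm tr}\,V(n)$, which belongs to $\ell^2({\bf Z}^2)$.

\begin{lemma}\label{Interior}
Let $\phi$ be smooth and supported in the interior of $K$. Let $\mathcal O'\subset\mathcal O_+$ be an open set containing $i[t_0,\infty)$, such that $\mathcal O'\times{\rm supp}\,\phi$ consists of regular points for $V$. Then
$$
\mathcal B_V(s)=\lim_{N\to\infty}\int\phi(p)B[V_N](s,p)\,dp
$$
exists locally uniformly on $\mathcal O'$, and so is holomorphic there. Moreover,
\begin{equation}\label{Born}
\lim_{t\to\infty}\mathcal B_V(it)=\int\phi(p)\,\widehat{V^\sharp}(-2p)\,dp .
\end{equation}
\end{lemma}

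\begin{proof}
The constants below are uniform for $s$ in a compact subset of $\mathcal O'$, and for $s\in i[t_0,\infty)$. For a function $f(n,p)$ put $|f|_b=\sup_n\langle n\rangle^b\|f(n,\cdot)\|_{C^3(K)}$. We have
$$
\sum_m\langle n-m\rangle^{-1}\langle m\rangle^{-q}\le C\langle n\rangle^{1-q},\qquad1<q<2 .
$$
Together with Lemma \ref{Green}\,(1), this shows that for $0\le b\le a$ and $b'=\min(b+\rho-1,a)$,
\begin{equation}\label{Gain}
|G_0Vf|_{b'}+|e_{-p}G_1^{\top}Ve_pf|_{b'}\le C\kappa\|V\|_\rho|f|_b .
\end{equation}
Define approximate solutions and their errors by
\begin{align*}
y&=\sum_{j=0}^J(-G_0V)^j{\bf w},& r&=(1+G_0V)y-{\bf w},& z&=r+G_1Vy,\\
\widetilde y&=\sum_{j=0}^J(-G_1^{\top}V)^je_p\widetilde{\bf w},& \widetilde r&=(1+G_1^{\top}V)\widetilde y-e_p\widetilde{\bf w},& \widetilde z&=\widetilde r+G_0^{\top}V\widetilde y .
\end{align*}
Since $r=-(-G_0V)^{J+1}{\bf w}$, and similarly for $\widetilde r$, \eqref{Gain} and \eqref{Constants} give
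\begin{equation}\label{Approx}
|y-{\bf w}|_0+|e_{-p}\widetilde y-\widetilde{\bf w}|_0+|r|_a+|e_{-p}\widetilde r|_a\le C\kappa .
\end{equation}

We next estimate $z$ and $\widetilde z$ on average. Up to a factor of modulus one, each of $(G_1Vy)(n)$ and $(G_0^{\top}V\widetilde y)(n)$ has the form
$$
\sum_me^{2ip\cdot m}c_{n,m}(p),\qquad\|c_{n,m}\|_{C^3(K)}\le C\kappa\langle n-m\rangle^{-1}\langle m\rangle^{-\rho}.
$$
Take a smooth $\phi_1\geq|\phi|$ supported in the interior of $K$. Three integrations by parts give
\begin{align*}
\int\phi_1\Big|\sum_me^{2ip\cdot m}c_{n,m}\Big|^2dp&\le C\sum_{m,m'}\langle m-m'\rangle^{-3}\|c_{n,m}\|_{C^3}\|c_{n,m'}\|_{C^3}\\
&\le C\kappa^2\sum_m\langle n-m\rangle^{-2}\langle m\rangle^{-2\rho}.
\end{align*}
The last sum, multiplied by $\langle n\rangle^{-2\sigma}$, is summable in $n$. Since $a+\sigma>1$, the terms $r$ and $\widetilde r$ are $O(\kappa)$ in $\ell^{2,-\sigma}$. We obtain
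\begin{equation}\label{zbound}
\int|\phi|\,\big(\|z\|^2_{\ell^{2,-\sigma}}+\|\widetilde z\|^2_{\ell^{2,-\sigma}}\big)\,dp\le C\kappa^2 .
\end{equation}

Suppose now that $V$ has finite support, and write $T=T[V]$. We have ${\bf w}=(1+GV)y-z$ and $e_p\widetilde{\bf w}=(1+G^{\top}V)\widetilde y-\widetilde z$. As $T(1+GV)=(1+VG)T=V$, it follows that
$$
B[V]=\langle e_p\widetilde{\bf w},Vy\rangle-\langle V\widetilde y,z\rangle+\langle\widetilde z,Tz\rangle,
$$
that is,
\begin{equation}\label{Kohn}
\begin{split}
B[V]={}&\langle e_p\widetilde{\bf w},V{\bf w}\rangle+\langle e_p\widetilde{\bf w},V(y-{\bf w})\rangle-\langle G_1^{\top}V\widetilde y,Vy\rangle\\
&-\langle V\widetilde y,r\rangle+\langle\widetilde z,Tz\rangle .
\end{split}
\end{equation}
The first three terms have the form $\sum_ne^{2ip\cdot n}c_n(p)$ with $\|c_n\|_{C^1}\le C\langle n\rangle^{-\rho}$, and the second and third carry an extra factor $\kappa$. After termwise integration against $\phi$ and one integration by parts, these series are dominated by $\sum\langle n\rangle^{-1-\rho}<\infty$. The fourth term converges absolutely and is $O(\kappa)$, since $\rho+a>2$. The integral of the fifth term against $\phi$ is $O(\kappa^2)$ by \eqref{zbound}.

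Apart from $T$, every quantity in \eqref{Kohn} is a polynomial in $V$. The same estimates bound the corresponding multilinear forms in terms of $\|\cdot\|_\rho$ alone. Applying \eqref{Kohn} to $V_N$ and using \eqref{Trunc} and \eqref{Crude}, we obtain the locally uniform convergence.

For $s=it$ and $t\to\infty$, the last four terms contribute $O(\kappa(it))\to0$. In the first term, all components of ${\bf w}$ and $\widetilde{\bf w}$ tend to $1$ in $C^1(K)$ by Lemma \ref{Symbol}\,(3). This gives \eqref{Born}.
\end{proof}

\subsection{Boundary values of the amplitude}
For real $s$, the amplitude $B$ is a value of a kernel at the two end points of the arc $\Omega$, and this kernel itself depends on $\Omega$. The next lemma removes this dependence at a logarithmic cost. Let ${\bf T}={\bf R}/2\pi{\bf Z}$, and let $L_1,L_2\subset{\bf T}$ be disjoint closed arcs. For $k\in L_1$ and $l\in L_2$, let $\Omega=\Omega(k,l)$ be the positively oriented arc from $k$ to $l$.

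\begin{lemma}\label{Cutoff}
Let $N\geq2$, and let $A_1,\dots,A_j$ be operators on $L^2({\bf T})$ with continuous kernels bounded by $C_0N^2$. Let $X_\Omega(\cdot,\cdot)$ be the kernel of $A_11_\Omega A_2\cdots1_\Omega A_j$. The following hold with a constant $C$ depending only on $j$ and $C_0$.

\noindent
(1) If $\Psi\in C^3({\bf T}^2)$ is supported in $L_1\times L_2$, then
$$
\Big|\iint\Psi(k,l)X_{\Omega(k,l)}(l,k)\,dk\,dl\Big|\le C\|\Psi\|_{C^3}\Big((\log N)^j\prod_i\|A_i\|+N^{-1}\Big).
$$

\noindent
(2) As functions of $(k,l,\theta)$, both $X_{\Omega(k,l)}(\theta,k)$ and $X_{\Omega(k,l)}(l,\theta)$ have norm at most
$$
C\Big((\log N)^j\prod_i\|A_i\|_{\mathfrak S_{2j}}+N^{-1}\Big)
$$
in $L^2(L_1\times L_2\times{\bf T})$.
\end{lemma}

\begin{proof}
Lift the arcs to ${\bf R}$ so that $k<l<k+2\pi$. Then
$$
1_\Omega(\theta)=\frac{l-k}{2\pi}+\sum_{m\ne0}\frac{e^{-imk}-e^{-iml}}{2\pi im}\,e^{im\theta}.
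$$
Dropping the terms with $|m|>N^{4j+2}$ changes $1_\Omega$ by $O(N^{-2j-1})$ in $L^2({\bf T})$. It therefore changes $X_\Omega$ by $O(N^{-1})$, uniformly. After this replacement, $X_{\Omega(k,l)}$ is a finite sum
$$
\sum_\iota c_\iota(k)c'_\iota(l)X_\iota,\qquad\sum_\iota\sup|c_\iota|\sup|c'_\iota|\le C(\log N)^j .
$$
Each $X_\iota$ is the kernel of an operator $A_1e^{im_1\theta}A_2\cdots e^{im_{j-1}\theta}A_j$, which does not depend on $k$ or $l$. Its operator norm is at most $\prod\|A_i\|$. By H\"older's inequality, its Hilbert--Schmidt norm is at most $\prod\|A_i\|_{\mathfrak S_{2j}}$. The second bound gives (2). The first gives (1), once $\Psi$ is expanded in its absolutely convergent Fourier series.
\end{proof}

Let $\mathcal T'$ be the exceptional set of energies for $V'$.

\begin{theorem}\label{RealSide}
Let $s_0\in\mathcal O_0$ be real and let $p_0$ be an interior point of $K$. Suppose that $(s_0,p_0)$ is regular for $V$ and $V'$, that $\lambda(s_0,p_0)\notin\mathcal T\cup\mathcal T'$, and that $S=S'$ almost everywhere near $\lambda(s_0,p_0)$. Then $(s_0,p_0)$ has a neighbourhood $\mathcal W\subset{\bf R}^3$ such that, for all $\Psi\in C_0^\infty(\mathcal W)$ and all large $N$,
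$$
\Big|\iint\Psi(s,p)\big(B[V_N]-B[V'_N]\big)(s,p)\,ds\,dp\Big|\le C\|\Psi\|_{C^3}N^{-\delta/2}.
$$
\end{theorem}

\begin{proof}
We take $\mathcal W$ so small that its closure consists of regular points whose energies lie outside $\mathcal T\cup\mathcal T'$, in an interval where $S=S'$ almost everywhere. The map $(s,p)\mapsto(k,l)$ is a chart of the three-dimensional manifold $\{h(k)=h(l)\}$, with inverse $s=(k_1+l_1)/2$, $p=(k-l)/2$. Identify $M_\lambda$ with ${\bf T}$, smoothly in $\lambda$, so that its measure becomes a constant multiple of $d\theta$. We choose the orientation so that $\Omega$ runs from $k$ to $l$, and shrink $\mathcal W$ so that $k$ and $l$ stay in disjoint closed arcs. Then $(\lambda,k,l)$ is another chart. It suffices to estimate the integral over $(k,l)$ for almost every fixed $\lambda$, with a uniform constant.

Put $A=A[V_N](\lambda)$ and $A'=A[V'_N](\lambda)$. Their kernels are continuous and $O(N^2)$. By \eqref{Trunc} and \eqref{Schatten}, $A$ and $A'$ are within $O(N^{-\delta})$, in $\mathfrak S_{2J}$, of $A[V](\lambda)$ and $A[V'](\lambda)$. These two operators are equal. Hence
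\begin{equation}\label{Aclose}
\|A\|_{\mathfrak S_{2J}}+\|A'\|_{\mathfrak S_{2J}}\le C,\qquad\|A-A'\|_{\mathfrak S_{2J}}\le CN^{-\delta}.
\end{equation}

Let $G_\Omega$ be the right-hand side of \eqref{GOmega}. Put $A_\Omega=F(1+V_NG_\Omega)^{-1}V_NF^*$, and define $A'_\Omega$ likewise. These operators are uniformly bounded on $\mathcal W$. By Lemma \ref{Boundary}, $B[V_N](s,p)$ is the value $A_\Omega(l,k)$ of the kernel of $A_\Omega$. With $\Theta=2\pi i\,g(\lambda)1_\Omega$, the resolvent identity gives Faddeev's equation
$$
A_\Omega=A+A\Theta A_\Omega=A+A_\Omega\Theta A .
$$
It has two consequences. The first is $A_\Omega-A'_\Omega=(1+A_\Omega\Theta)(A-A')(1+\Theta A'_\Omega)$, whence
\begin{equation}\label{AOmegaclose}
\|A_\Omega-A'_\Omega\|\le CN^{-\delta}.
\end{equation}
The second is the finite expansion
\begin{equation}\label{Expand}
A_\Omega=\sum_{j=0}^{2J-1}A(\Theta A)^j+X\,\Theta A_\Omega\Theta\,X,\qquad X=A(\Theta A)^{J-1}.
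\end{equation}

Subtract from \eqref{Expand} the same formula for $V'_N$. The difference of the sums is a finite sum of products, each of which contains a factor $A-A'$. By Lemma \ref{Cutoff}\,(1) and \eqref{Aclose}, it contributes $O(N^{-\delta}(\log N)^{2J})\|\Psi\|_{C^3}$.

The difference of the remainders is
$$
(X-X')\Theta A_\Omega\Theta X+X'\Theta(A_\Omega-A'_\Omega)\Theta X+X'\Theta A'_\Omega\Theta(X-X').
$$
The kernel of a product $X_1YX_2$ at $(l,k)$ is bounded by
$$
\|X_1(l,\cdot)\|_{L^2}\,\|Y\|\,\|X_2(\cdot,k)\|_{L^2}.
$$
We integrate over $(k,l)$ and apply the Cauchy--Schwarz inequality and Lemma \ref{Cutoff}\,(2) with $j=J$. By \eqref{Aclose}, a factor $X$ or $X'$ gives $O((\log N)^J)$, and a factor $X-X'$ gives $O(N^{-\delta}(\log N)^J)$. Using also \eqref{AOmegaclose}, we see that each of the three terms contributes $O(N^{-\delta}(\log N)^{2J})\sup|\Psi|$. This proves the theorem.
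\end{proof}

\section{Inverse scattering}\label{SecInverse}

\subsection{Fourier transform of the potential}
We can now prove the result from which the theorems of \S1 follow.

\begin{theorem}\label{Local}
Assume (G), and let $V,V'$ satisfy (V-1) and (V-2). Let $I\subset I_0$ be open, and suppose that $S(\lambda)=S'(\lambda)$ for almost every $\lambda\in I$. Then the Fourier transforms of $V^\sharp$ and $V'^\sharp$ coincide almost everywhere on
$$
\{\pm2p\,;\,p\in\Delta,\ \lambda_0(p)\in I\}.
$$
\end{theorem}

\begin{proof}
Fix $p_0\in\Delta$ with $\lambda_0(p_0)\in I$, and let $K\subset\Delta$ be a closed disc centred at $p_0$. Take $t_0$ large enough for both potentials.

\medskip
\noindent
{\it 1st step.} We choose a starting point on the real axis. Lemmas \ref{Green} and \ref{Boundary} allow us to apply Lemma \ref{Fredholm} to $VG(s,p_0)$ and $V'G(s,p_0)$. The $s$ for which $(s,p_0)$ fails to be regular for one of the potentials form a discrete set in $\mathcal O_+$ and a null set on the real axis. The function $\lambda(s,p_0)$ is holomorphic on $\mathcal O$, and is not constant since it tends to infinity along $i[0,\infty)$. So the real $s$ with $\lambda(s,p_0)\in\mathcal T\cup\mathcal T'$ also form a null set. As $\lambda(0,p_0)\in I$, there is a small real $s_0$ to which Theorem \ref{RealSide} applies.

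\medskip
\noindent
{\it 2nd step.} Join $s_0$ to $it_0$ by a path which runs in $\mathcal O_+$ after leaving $s_0$ and avoids the discrete set. Regularity is an open condition. So we can find a neighbourhood $U\subset K$ of $p_0$, a number $d>0$ and a connected open set $\mathcal O'\subset\mathcal O_+$ with the following properties. The set $\mathcal O'$ contains $i[t_0,\infty)$ and the half-disc
$$
\mathcal D_{2d}=\{|s-s_0|<2d,\ {\rm Im}\,s>0\}.
$$
All points of $(\mathcal O'\cup\overline{\mathcal D_{2d}})\times U$ are regular for both potentials. Finally, $[s_0-2d,s_0+2d]\times U\subset\mathcal W$.

\medskip
\noindent
{\it 3rd step.} Let $\phi\in C_0^\infty(U)$ and $\psi\in C_0^\infty((-d,d))$. For large $N$ put
$$
f_N(s)=\iint\psi(\tau)\phi(p)\big(B[V_N]-B[V'_N]\big)(s+\tau,p)\,d\tau\,dp .
$$
This function is holomorphic in the half-disc $\mathcal D_d$ and continuous on its closure. It is $O(N^2)$ there by \eqref{Crude}, and $O(N^{-\delta/2})$ on the diameter by Theorem \ref{RealSide}. Let $\omega(s)$ be the harmonic measure of the diameter in $\mathcal D_d$. The two-constants theorem gives
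$$
|f_N(s)|\le CN^{2(1-\omega(s))-\delta\omega(s)/2}.
$$
Hence $f_N\to0$ on the nonempty open set $\{\omega>4/(4+\delta)\}$, which does not depend on $\psi$. By Lemma \ref{Interior}, on this set
$$
\int\psi(\tau)\,(\mathcal B_V-\mathcal B_{V'})(s+\tau)\,d\tau=0 .
$$
Letting $\psi$ tend to the delta function, we find that $\mathcal B_V=\mathcal B_{V'}$ on an open set, and hence on all of $\mathcal O'$.

\medskip
\noindent
{\it 4th step.} Let $s=it$ and $t\to\infty$. By \eqref{Born} and the arbitrariness of $\phi$, the two Fourier transforms coincide almost everywhere on $-2U$. The potentials are real, so they also coincide on $2U$. Since $p_0$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of the main theorems}
Put $W=V-V'$. We first show that $W^\sharp=0$.

Under the assumptions of Theorem \ref{Main1}, or of Theorem \ref{Main3} with the function $g$ of \S\ref{SecQG}, we may take $I=I_0$ in Theorem \ref{Local}. The sets $2\Delta$ and $-2\Delta$ cover ${\bf T}^2$ up to a null set, so $W^\sharp=0$. Under the assumptions of Theorem \ref{Main2}, the set $\{p\in\Delta\,;\,\lambda_0(p)\in I\}$ is open and nonempty, because every Fermi curve $M_\lambda$ crosses $\Delta$. The Fourier transform of $W^\sharp$ is real analytic, so again $W^\sharp=0$.

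On the square and triangular lattices $W^\sharp=W$, and the proof is complete.

On the hexagonal lattice, $W^\sharp=0$ says that $W(v)+W(v')=0$ for the edges joining $(n,1)$ to $(n,2)$. These are all the edges of one direction. The rotations by $\pm2\pi/3$ about a vertex are automorphisms of the lattice. They preserve (V-1), (V-2), exponential decay and, as noted after \eqref{Smatrix}, the equality of the S-matrices. Applying the result to the rotated potentials, we get $W(v)+W(v')=0$ on every edge. Thus $|W|$ is constant on the connected lattice. It tends to zero at infinity, so $W=0$. This completes the proof of Theorems \ref{Main1}, \ref{Main2} and \ref{Main3}. \qed

\end{document}
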